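\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,xcolor,tikz}

\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\defn}[1]{\emph{\color{darkblue}#1}}
\newcommand{\W}{\mathfrak{S}_N}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\NN}{\mathsf{NN}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ls}{\ell_{\mathcal S}}
\newcommand{\lt}{\ell_{\mathcal T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Noncrossing matchings and Bruhat order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gobet and Williams that Bruhat order on the noncrossing partitions of type $A_n$, for $c=s_1s_2\cdots s_n$, is the distributive lattice of order ideals of the root poset. When permutations are drawn as matchings, a generating relation of Bruhat order reconnects two arcs. One identity describes the effect on the associated Dyck path, and it yields both directions of the theorem.
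\end{abstract}

\tableofcontents

\section{Introduction}

Fix $N=n+1$ and the long cycle $c=(1,2,\ldots,N)$ in the symmetric group $\W$. Write $\NC(\W,c)$ for the \defn{noncrossing partitions}, the permutations below $c$ in absolute order. Write $\NN(\W)$ for the \defn{nonnesting partitions}, the order ideals of the root poset of type $A_n$. Our purpose is to give a simple proof of the following result.

\begin{theorem}[{\cite[Theorem 1.1]{GW}}]\label{thm:main}
The poset $\NC(\W,c)$ under Bruhat order is isomorphic to the distributive lattice $\NN(\W)$ under inclusion.
\end{theorem}

The first proof, by Gobet~\cite{G}, encodes noncrossing partitions by vectors with parity conditions. It obtains one implication from the tableau criterion, and the other from a case analysis of reduced words. Gobet and Williams~\cite{GW} gave two further proofs. Each rests on showing that a certain product over a labeling of the root poset is a reduced word for a noncrossing partition. Bergeron and Gagnon~\cite{BG} later used the theorem to study a quotient of Bruhat order defined by excedances, which Hivert, Pilaud and Schwob~\cite{HPS} extended to alternating sign matrices.

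The proof below needs no reduced words, subword property or tableau criterion. We draw \emph{every} permutation as a matching on $2N$ points, and every matching has a Dyck path. A generating relation of Bruhat order reconnects two arcs, which can only raise the path. Conversely, any valley of the path of a noncrossing matching is filled by one such reconnection.

The objects involved are all known. The bijection is that of~\cite[Section 4.1]{GW} and goes back to Stump~\cite{Stump}. Blanco and Petersen~\cite{BP}, crediting Armstrong, note that it factors through noncrossing matchings. The path of an arbitrary permutation carries the excedance data of~\cite{BG}, and its monotonicity is a case of the easy half of the tableau criterion. The plan of climbing one cover at a time is Gobet's, and the covers are translated into moves on Dyck paths in \cite[Section 4.2]{G} and \cite[Section 6.3]{GW}. Our move on matchings is the familiar action of a Temperley--Lieb generator on link patterns. What we add is the observation that, on matchings, this move is visibly a generating relation of Bruhat order, so that the single identity~\eqref{eq:switch} proves both implications.

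Sections~\ref{sec:nc}, \ref{sec:nn} and~\ref{sec:bij} recall the classical passage from noncrossing partitions to matchings, Dyck paths and order ideals, with proofs included for completeness. The proof of Theorem~\ref{thm:main} is Section~\ref{sec:proof}. In Sections~\ref{sec:covers} and~\ref{sec:ext}, which it does not use, the same move recovers the rank function and a result of~\cite{BG}.

\section{Noncrossing Partitions}\label{sec:nc}

In this section, we identify noncrossing partitions with noncrossing matchings.

Let $[k]:=\{1,\ldots,k\}$, and compose permutations from right to left. The \defn{reflection length} $\lt(w)$ is the least number of transpositions with product $w$. It equals $N-\cyc(w)$, where $\cyc$ counts cycles, including fixed points. By definition, $w\in\NC(\W,c)$ when $\lt(w)+\lt(w^{-1}c)=\lt(c)$, that is, when
\begin{equation}\label{eq:nc}
\cyc(w)+\cyc(w^{-1}c)=N+1.
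\end{equation}

A \defn{matching} is a partition of $[2N]$ into pairs, called \defn{arcs}. Two arcs \defn{cross} if exactly one end of the first lies between the ends of the second. A matching is \defn{noncrossing} if no two of its arcs cross.

\begin{definition}
The matching of $w\in\W$ is $M_w:=\bigl\{\{2a,\,2w(a)-1\}: a\in[N]\bigr\}$.
\end{definition}

This identifies $\W$ with the matchings in which every arc has one even and one odd end. All noncrossing matchings are of this kind, since the points between the ends of an arc are then matched among themselves. The next lemma is a form of Biane's description of $\NC(\W,c)$~\cite{Biane}, and the argument is standard (see~\cite{NS}).

\begin{lemma}\label{lem:nc}
A permutation $w$ lies in $\NC(\W,c)$ if and only if $M_w$ is noncrossing.
\end{lemma}

\begin{proof}
View matchings as involutions, and let $\gamma:=(1,2,\ldots,2N)$. The product $M_w\gamma$ sends $2a-1$ to $2w(a)-1$ and $2a$ to $2\,(w^{-1}c)(a)$. By~\eqref{eq:nc}, it suffices to show that a matching $M$ is noncrossing if and only if $\cyc(M\gamma)=N+1$. Both hold for $N=1$, so let $N\geq2$.

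Either condition forces an arc $\{k,k+1\}$. If $M$ is noncrossing, take a shortest arc. If $M\gamma$ has $N+1$ cycles on $2N$ points, then it has at least two fixed points; take a fixed point $k\neq 2N$. Deleting this arc does not affect crossings. Its effect on $M\gamma$ is to delete the fixed point $k$, and to remove $k+1$ from its cycle, which also contains $\gamma^{-1}(k)$. So exactly one cycle is lost, and we conclude by induction on $N$.
\end{proof}

\section{Nonnesting Partitions}\label{sec:nn}

In this section, we identify nonnesting partitions with Dyck paths.

The \defn{root poset} consists of the roots $e_i-e_j$ for $1\leq i<j\leq N$, where $e_i-e_j\leq e_{i'}-e_{j'}$ if $i'\leq i<j\leq j'$. A \defn{Dyck path} is a function $h:\{0,\ldots,2N\}\to\mathbb{Z}_{\geq0}$ with $h(0)=h(2N)=0$ and all steps $h(k)-h(k-1)$ equal to $\pm1$. In particular $h(k)\equiv k \pmod 2$. We order Dyck paths pointwise.

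Draw the root $e_i-e_j$ at the point $(i+j-1,\,j-i+1)$. The roots then occupy the points $(k,m)$ with $m\equiv k\pmod 2$ and $2\leq m\leq\min(k,2N-k)$. Those with $m=2$ are minimal, and any other $(k,m)$ covers exactly $(k-1,m-1)$ and $(k+1,m-1)$. Hence the roots lying weakly below a Dyck path $h$ form an order ideal $p(h)$. Conversely, an order ideal is $p(h)$ for a unique path: $h(k)$ is the largest $m$ with $(k,m)$ in the ideal, or $k \bmod 2$ if there is none. Both maps preserve order, so that
\begin{equation}\label{eq:nn}
h\mapsto p(h)\ \text{ is a poset isomorphism from Dyck paths to }\NN(\W).
\end{equation}

A \defn{valley} of $h$ is an index $0<k<2N$ with $h(k-1)=h(k+1)=h(k)+1$. To \defn{fill} it is to increase $h(k)$ by $2$, which adds one root to $p(h)$.

\begin{lemma}\label{lem:valley}
If $g<h$ are Dyck paths, then some valley of $g$ can be filled so that the new path is still at most $h$.
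\end{lemma}

\begin{proof}
Among the $k$ with $g(k)<h(k)$, choose one with $g(k)$ least. By parity, $h(k)\geq g(k)+2$, and so $h(k\pm1)>g(k)$. The choice of $k$ then rules out $g(k\pm1)=g(k)-1$.
\end{proof}

\section{The Bijection}\label{sec:bij}

In this section, we attach a Dyck path to every permutation.

\begin{definition}
For $w\in\W$ and $0\leq k\leq 2N$, let $h_w(k)$ be the number of arcs of $M_w$ with exactly one end in $[k]$.
\end{definition}

Then $h_w$ is a Dyck path. Its $k$th step is up if $k$ is the left end of its arc, and down if $k$ is the right end.

\begin{proposition}\label{prop:bij}
The map $w\mapsto h_w$ is a bijection from $\NC(\W,c)$ to the set of Dyck paths.
\end{proposition}

\begin{proof}
A Dyck path prescribes which points are left ends and which are right ends. Reading from left to right, there is exactly one way to join them without crossings: each right end goes to the latest left end that is still unmatched. Now apply Lemma~\ref{lem:nc}.
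\end{proof}

\section{Bruhat Order}\label{sec:bruhat}

In this section, we show that the bijection of Proposition~\ref{prop:bij} is an isomorphism of posets.

Recall that \defn{Bruhat order} on $\W$ is generated by the relations $u<u\cdot(a,b)$, where $a<b$ and $u(a)<u(b)$ \cite[Section 2.1]{BB}.

\subsection{Proof of the lattice property}\label{sec:proof}

\begin{definition}
Let $\{x,y\}$ and $\{x',y'\}$ be arcs of $M_u$ with
\[x<x',\qquad y<y',\qquad x\equiv x' \pmod 2.\]
A \defn{switch} replaces them by $\{x,y'\}$ and $\{x',y\}$.
\end{definition}

The roles of $x,x'$ and $y,y'$ are symmetric, so we may write $x=2a$ and $x'=2b$. The conditions then read $a<b$ and $u(a)<u(b)$, and the new matching is $M_{u\cdot(a,b)}$. Thus \emph{the switches are exactly the generating relations of Bruhat order.}

\begin{lemma}\label{lem:switch}
A switch increases $h_u(k)$ by $2$ if $\max(x,y)\leq k<\min(x',y')$, and leaves it unchanged otherwise.
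\end{lemma}

\begin{proof}
Fix $k$. Put $\chi_z:=1$ if $z>k$ and $\chi_z:=0$ otherwise. An arc $\{x,y\}$ contributes $(\chi_x-\chi_y)^2$ to $h_u(k)$, so the change is
\begin{multline}\label{eq:switch}
(\chi_x-\chi_{y'})^2+(\chi_{x'}-\chi_y)^2-(\chi_x-\chi_y)^2-(\chi_{x'}-\chi_{y'})^2\\
=2(\chi_{x'}-\chi_x)(\chi_{y'}-\chi_y).
\end{multline}
This is $2$ if $x\leq k<x'$ and $y\leq k<y'$, and $0$ otherwise.
\end{proof}

By~\eqref{eq:nn} and Proposition~\ref{prop:bij}, the following criterion implies Theorem~\ref{thm:main}, the isomorphism being $w\mapsto p(h_w)$.

\begin{theorem}\label{thm:criterion}
For $u,v\in\NC(\W,c)$, we have $u\leq v$ if and only if $h_u\leq h_v$.
\end{theorem}

\begin{proof}
If $u\leq v$, then a sequence of switches leads from $M_u$ to $M_v$, and none of them lowers the path.

For the converse, by Lemma~\ref{lem:valley} and Proposition~\ref{prop:bij}, it suffices to treat the case where $h_v$ is obtained from $h_u$ by filling a valley $k$. Step $k$ of $h_u$ is down and step $k+1$ is up, so $M_u$ has arcs $\{l,k\}$ and $\{k+1,r\}$ with $l<k<k+1<r$. Both $l$ and $k+1$ have the parity opposite to $k$. We may therefore switch, with
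\[(x,y)=(l,k)\quad\text{and}\quad(x',y')=(k+1,r).\]
The new arcs are $\{l,r\}$ and $\{k,k+1\}$, as in Figure~\ref{fig:switch}. By Lemma~\ref{lem:switch}, the new path is $h_v$.

The new matching is still noncrossing. Indeed, any other arc has an even number of ends in each of the intervals $[l,k]$ and $[k+1,r]$, so it does not cross $\{l,r\}$; and nothing crosses $\{k,k+1\}$. By Lemma~\ref{lem:nc} and Proposition~\ref{prop:bij}, the new matching is $M_v$. Hence $u<v$.
\end{proof}

\begin{figure}[htbp]
\begin{tikzpicture}[scale=0.8]
\foreach \s in {0,7.5}{
  \foreach \x/\t in {0/l,2/k,3/{k+1},5/r}{
    \fill (\s+\x,0) circle (2pt);
    \node[below] at (\s+\x,-0.05) {$\t$};}}
\draw[thick] (0,0) to[out=70,in=110] (2,0);
\draw[thick] (3,0) to[out=70,in=110] (5,0);
\draw[->] (5.7,0.3) -- (6.8,0.3);
\draw[thick] (7.5,0) to[out=50,in=130] (12.5,0);
\draw[thick] (9.5,0) to[out=80,in=100] (10.5,0);
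\end{tikzpicture}
\caption{The switch that fills the valley $k$.}\label{fig:switch}
\end{figure}

\begin{example}
For $u=(1,6)(2,3,5)$, the arcs of $M_u$ are $\{1,12\}$, $\{2,11\}$, $\{3,10\}$, $\{4,5\}$, $\{6,9\}$ and $\{7,8\}$, and
\[h_u=(0,1,2,3,4,\mathbf{3},4,5,4,3,2,1,0).\]
To fill the valley $k=5$, we replace $\{4,5\}$ and $\{6,9\}$ by $\{4,9\}$ and $\{5,6\}$. The result is the matching of $u\cdot(2,3)=(1,6)(2,5)$.
\end{example}

\subsection{Covering relations}\label{sec:covers}

The covers of $\NC(\W,c)$ under Bruhat order are therefore the switches of Figure~\ref{fig:switch}. This gives the rank function found in~\cite{G,GW}; the equality below is due to Stump~\cite{Stump}. Write $\ls(w)$ for the number of inversions of $w$.

\begin{corollary}
For $w\in\NC(\W,c)$, we have $\ls(w)=|p(h_w)|$.
\end{corollary}

\begin{proof}
Both sides vanish at the identity, so it is enough to see that the switch of Figure~\ref{fig:switch} adds one inversion. Passing from $u$ to $u\cdot(a,b)$ adds $1+2q$ inversions, where $q$ counts the $d$ with $a<d<b$ and $u(a)<u(d)<u(b)$. Such a $d$ would give a third arc of $M_u$ with one end between $l$ and $k$ and the other between $k+1$ and $r$. This arc would cross $\{l,k\}$, so $q=0$.
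\end{proof}

\section{Extensions}\label{sec:ext}

We conclude by allowing the smaller permutation to be arbitrary. The left ends of $M_w$ are the points $2a$ with $w(a)>a$ and the points $2w(a)-1$ with $w(a)\leq a$. So $h_w$ records exactly the set of positions and the set of values of the excedances of $w$. Up to taking inverses, the fibers of $w\mapsto h_w$ are the excedance classes of Bergeron and Gagnon~\cite{BG}. They showed that each class has a noncrossing partition as its maximum, and this too follows from Lemma~\ref{lem:switch}.

\begin{proposition}
For $w\in\W$ and $v\in\NC(\W,c)$, we have $w\leq v$ if and only if $h_w\leq h_v$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:switch} and Theorem~\ref{thm:criterion}, it suffices to find a noncrossing partition above $w$ with the same path. If $M_w$ has a crossing, choose arcs $\{x,y\}$ and $\{x',y'\}$ with $x<x'<y<y'$ and $y-x'$ least. The points strictly between $x'$ and $y$ are matched among themselves, since an arc leaving this interval would create a crossing with a smaller difference. Hence $y-x'$ is odd and $x\equiv x'\pmod2$, so the two arcs can be switched. As $x'<y$, the path does not change. Each repetition moves strictly up in Bruhat order, so we eventually reach a noncrossing matching.
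\end{proof}

\end{document}
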